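\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{thm0}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Ini}{\operatorname{Ini}}
\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rcal}{\mathcal{R}}

\begin{document}
\title{Infinite Gammoids: Which Dimazes Define Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
The vertex sets of an infinite digraph that can be linked to a given set of sinks need not form a matroid, because the maximality axiom may fail. We determine when they do, for all digraphs with countable out-degrees: they form a matroid if and only if every minor that has a dependent set has a circuit.

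For transversal systems there is a single countable obstruction. The matchable sets of a countable bipartite graph form a matroid if and only if no minor is isomorphic to the system of co-infinite subsets of $\Nbb$. In particular, every countable bipartite graph without a subdivided infinite clique defines a transversal matroid. An outerplanar example shows that digraphs have further obstructions. We also prove the conjecture of Afzali Borujeni, Law and M\"uller that path-transversal systems satisfy the augmentation axiom.
\end{abstract}

\section{Introduction}
The axioms of Bruhn, Diestel, Kriesell, Pendavingh and Wollan \cite{BDKPW} allow matroids to have infinite circuits. This makes it possible to study the matroids of matching theory in infinite graphs without imposing finiteness conditions, a project begun by Afzali Borujeni, Law and M\"uller \cite{ALM1,ALM2}.

A \emph{dimaze} consists of a digraph and a set of its sinks, called \emph{exits}. A set of vertices is \emph{linkable} if disjoint finite directed paths lead from its elements to exits, and the linkable sets form the \emph{linkability system}. For a finite dimaze this system is a matroid \cite{Mas72,Per68}. For an infinite dimaze it satisfies all the independence axioms except possibly (IM), which requires that an independent subset of any set $X$ extend to a maximal independent subset of $X$. This axiom can fail even in a locally finite digraph \cite{ALM1}.

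Infinite \emph{strict gammoids} are defined as those linkability systems that happen to be matroids, and \emph{gammoids} as their restrictions. So a basic question of the theory is which dimazes define matroids. To our knowledge, only sufficient conditions have been found. It is enough that the dimaze contain no alternating comb, or that its system be nearly finitary \cite{ALM1}. Carmesin \cite{Car} avoided the difficulty by changing the notion of linkage so that a finitary matroid always results.

We answer the question for all dimazes with countable out-degrees, and thus for all countable and all locally finite ones. Call a set system \emph{circuitless} if it has a dependent set but no minimal dependent set. An example is the system $M_\infty$ on $\Nbb$ whose independent sets are those with infinite complement. No matroid has a circuitless minor, and we show that this is the only thing that can go wrong (Theorem~\ref{thm:main}).

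\begin{thm0}\label{intro:main}
Let $M$ be the linkability system of a dimaze with countable out-degrees, or any minor of it. Then $M$ is a matroid if and only if it has no circuitless minor.
\end{thm0}

In terms of paths, such a dimaze fails to define a matroid exactly when there are a linkable set $I$ and a non-linkable set $L\supseteq I$ such that every linkable set between them remains linkable when any one vertex of $L$ is added. The closest general result is due to Bowler and Carmesin \cite{BC}. They derive (IM) on a countable ground set from orthogonality axioms, which in every minor provide a circuit or a cocircuit through each element. Theorem~\ref{intro:main} assumes nothing about cocircuits, and it asks for just one circuit, anywhere in the minor.

\medskip
In the second part we consider \emph{transversal systems}, formed by the matchable subsets of one class $V$ of a bipartite graph. They are matroids if the graph is finite \cite{EF65}, if all degrees in $V$ are finite \cite{MP67}, or if the graph is a tree \cite{ALM1}. Podewski and Steffens \cite{PS2} proved that in a countable graph there is always a maximal matchable set, but a given matchable set need not lie in one. Here our criterion reduces to one excluded minor (Theorem~\ref{thm:transversal}).

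\begin{thm0}\label{intro:trans}
The transversal system of a countable bipartite graph is a matroid if and only if it has no minor isomorphic to $M_\infty$.
\end{thm0}

This is a counterpart for matchings of Higgs's theorem \cite{Hig69}, which identifies by one obstruction the graphs whose cycles and double rays define a matroid. With one further necessary condition, it extends to all graphs with countable degrees in $V$. Its proof also gives a purely graph-theoretic sufficient condition (Corollary~\ref{cor:clique}).

\begin{thm0}
Every countable bipartite graph that contains no subdivision of $K_{\aleph_0}$ defines a transversal matroid. In particular, every countable planar bipartite graph does.
\end{thm0}

Neither of the last two theorems holds for dimazes. Example~\ref{exm:cactus} is an outerplanar dimaze of bounded degree that has no $M_\infty$ minor and does not define a matroid.

The duals of the strict gammoids without alternating combs were described in \cite{ALM2} by means of path-transversal systems, and it was conjectured there that all such systems satisfy the augmentation axiom (I3). We confirm this for all cardinalities (Corollary~\ref{cor:PT}).

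The main difficulty in Theorem~\ref{intro:main} is that, as a linkable set grows, the path from one of its vertices may be pushed further and further out, until no finite path remains. Reserving a path for that vertex does not help, since it may block vertices that a maximal set needs. We show instead that the set can be enlarged so that the path can only be pushed away by a set which stays non-linkable after any finite deletion (Lemma~\ref{lem:confine}). Doing this countably often leaves a minor without circuits.

\section{Preliminaries}\label{sec:pre}
We write $X+x$ and $X-x$ for $X\cup\{x\}$ and $X\sm\{x\}$. Countable includes finite, and ``almost all'' means all but finitely many.

\subsection{Infinite matroids}
A \emph{system} is a ground set $E$ with a non-empty family of subsets, called \emph{independent}, that is closed under taking subsets. A \emph{circuit} is a minimal dependent set. A system is a \emph{matroid} \cite{BDKPW} if the following hold.
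\begin{enumerate}
\item[(I3)] An independent set that is not maximal can be enlarged by some element of any given maximal independent set.
\item[(IM)] If $I\se X\se E$ and $I$ is independent, then $I$ lies in a maximal independent subset of $X$.
\end{enumerate}
A system is \emph{finitary} if each dependent set has a finite dependent subset. By Zorn's lemma, finitary systems satisfy (IM).

\begin{defi}
Let $M$ be a system, $I$ an independent set and $X\se E\sm I$. The \emph{minor} $(M/I)|X$ is the system on $X$ in which $Y$ is independent if $I\cup Y$ is independent in $M$. We write $M/I$ if $X=E\sm I$.
\end{defi}

A minor of a minor is a minor, and for matroids this is the usual notion \cite{ALM2}. Minors of matroids are matroids, and in a matroid every dependent set contains a circuit \cite{BDKPW}. Hence no matroid has a circuitless minor.

\subsection{Linkability system}
Let $(D,B_0)$ be a dimaze with exit set $B_0$. Paths in $D$ are finite and directed. A \emph{linkage} is a set $\Pcal$ of disjoint paths ending in $B_0$; it is a linkage \emph{from} the set $\Ini(\Pcal)$ of its initial vertices. Unless stated otherwise, $M$ denotes the linkability system $M_L(D,B_0)$. We use the following exchange property, which was derived in \cite{ALM1} from the proof of Pym's linkage theorem \cite{Pym69}.

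\begin{lem}[\cite{ALM1}]\label{lem:exchange}
If $L$ and $K$ are linkable and $v\in L\sm K$, then $K+v$ is linkable, or $K+v-u$ is linkable for some $u\in K\sm L$.
\end{lem}

A linkable set $L$ \emph{spans} a vertex $v$ if $v\in L$ or $L+v$ is not linkable. Let $\cl(L)$ be the set of vertices it spans. A set is \emph{almost linkable} if it has a cofinite linkable subset.

\begin{lem}\label{lem:finite}
Let $L$ be linkable.
\begin{enumerate}
\item[(i)] If $K$ is linkable and $L\sm K$ is finite, then there is a linkable $K'$ with $L\se K'\se K\cup L$ and $|K\sm K'|\le|L\sm K|$.
\item[(ii)] If $E\supseteq L$ is almost linkable, then there is a linkable $K$ with $L\se K\se E$ that is cofinite in $E$ and spans $E$.
\item[(iii)] If $I\se L$ and $L+g$ is not linkable, then $(L+g)\sm I$ contains a circuit of $M/I$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), apply Lemma~\ref{lem:exchange} repeatedly. For (ii), apply (i) to a cofinite linkable subset of $E$, and then add vertices of $E$ while this is possible.

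For (iii), let $C$ be the set of $x\in L+g$ such that $L+g-x$ is linkable. If $C$ were linkable, Lemma~\ref{lem:exchange} would give $u\in L\sm C$ with $L+g-u$ linkable, which is absurd. So $C$ is not linkable, and $C\sm I$ is a circuit of $M/I$.
\end{proof}

By (iii), in a circuitless minor of $M$ an independent set stays independent when finitely many elements are added.

For a vertex set $Z$, let $\partial Z$ consist of the vertices of $Z$ that are exits or have an out-neighbour outside $Z$. Every path from $Z$ to $B_0$ meets $\partial Z$, and lies in $Z$ until it first does so. The next lemma shows that $\cl(L)$ behaves like the region roofed by a wave in the sense of Aharoni and Berger \cite{AB09}.

\begin{lem}\label{lem:boundary}
Let $\Pcal$ be a linkage from $L$, and let $Z=\cl(L)$. Then every $s\in\partial Z$ lies on a path of $\Pcal$, and no later vertex of this path is in $Z$.
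\end{lem}
\begin{proof}
This is clear if $s$ is an exit. Otherwise $s$ has an out-neighbour $u\notin Z$. Suppose that the assertion fails. Let $w=s$ if $s$ is not on $\Pcal$, and otherwise let $w\in Z$ be a later vertex on the path through $s$. In both cases $w\in Z\sm L$.

Add a new exit $t$ and the edge $(s,t)$. In the new dimaze both $L+w$ and $L+u+t$ are linkable. By Lemma~\ref{lem:finite}(i), so is $L+w+t$ or $L+w+u$. In the first case $L+w$ is linkable in $D$. The same holds in the second case: if a path from $L+w$ uses $(s,t)$, redirect it along $(s,u)$ and the path from $u$. This contradicts $w\in Z\sm L$.
\end{proof}

We call $(D-(Z\sm\partial Z),B_0)$, where $Z=\cl(L)$, the \emph{outer dimaze} of $L$.

\begin{lem}\label{lem:replace}
Let $L$ be linkable, $Z=\cl(L)$, $S=\partial Z$, and let $Y$ be disjoint from $L$.
\begin{enumerate}
\item[(i)] In a linkage from $L\cup Y$, the paths starting in $Y$ avoid $Z$. If $K\se Z$ is linkable, or merely can be joined to $S$ by disjoint paths, then these paths extend to a linkage from $K\cup Y$.
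\item[(ii)] If $K\se Z$ is linkable, then $\cl(K)\se Z$.
\item[(iii)] $L\cup Y$ is linkable if and only if $Y\cap Z=\emptyset$ and $S\cup Y$ is linkable in the outer dimaze of $L$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:boundary}, the paths from $L$ cover $S$, and each of them meets $Z$ in an initial segment that ends at its only vertex in $S$. So the paths from $Y$ avoid $S$, and hence $Z$. Stop the paths from $K$ at their first vertices in $S$ and continue them along the paths from $L$. This proves (i), and (ii) is the case $Y=\{v\}$ with $v\notin Z$. For (iii), remove or attach the initial segments just described.
\end{proof}

We refer to (ii) as \emph{transitivity}. It yields the following extension to minors of a result in \cite{ALM1}.

\begin{pro}\label{pro:I3}
Every minor of a linkability system satisfies (I3).
\end{pro}
\begin{proof}
Let $Y$ and $B$ be independent in $(M/I)|X$, with $B$ maximal. If no element of $B\sm Y$ can be added to $Y$, then $X\se\cl(I\cup B)\se\cl(I\cup Y)$ by transitivity. So $Y$ is maximal.
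\end{proof}

\subsection{Transversal system}
We regard a bipartite graph $G=(V,W)$ as a dimaze by directing its edges towards $W$ and taking $W$ as the set of exits. For $A\se V$ and $Y\se W$, the set $A\cup Y$ is linkable precisely if $A$ can be matched into $W\sm Y$. The transversal system $M_T(G)$ is the restriction of $M$ to $V$. For a linkable set $L$ we have the following.
\begin{enumerate}
\item[(T1)] A vertex $v\in V\sm L$ is spanned by $L$ if and only if $N(v)\se\cl(L)$.
\item[(T2)] If $v\in V\cap L$ and $N(v)\not\se\cl(L)$, then every linkage from $L$ matches $v$ outside $\cl(L)$.
\end{enumerate}
The first is immediate, and the second is a case of Lemma~\ref{lem:boundary}. A set $Y\se W$ has \emph{finite rank over} $L$ if $Y\se\cl(L\cup F)$ for some finite $F\se W$ with $L\cup F$ linkable.
\begin{enumerate}
\item[(T3)] If $Y$ has finite rank over $L$, and $L'$ is a linkable set such that $L\sm L'$ is a finite subset of $W$, then $Y$ has finite rank over $L'$.
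\end{enumerate}
To see this, add to $L'$ as many vertices of $F\cup(L\sm L')$ as possible and use transitivity.

\section{Circuits and the maximality axiom}\label{sec:IM}
We prove Theorem~\ref{intro:main} first for countable dimazes, and then pass to countable out-degrees by a transfinite induction.

\subsection{Chains and confined vertices}
The union of a chain of linkable sets need not be linkable. However, it can be repaired by giving up finitely many vertices at each step.

\begin{lem}\label{lem:chain}
Let $L_0\se L_1\se\cdots$ be linkable sets with countable union $L$. Then there is $J\se L\sm L_0$ such that $L\sm J$ is linkable and $J\cap L_n$ is finite for every $n$.
\end{lem}
\begin{proof}
Enumerate $L$. We construct finite sets $J_n\se L_n$ with $J_{n+1}\cap L_n=J_n$, and increasing finite sets $\Fcal_n$ of paths, such that $\Fcal_n$ extends to a linkage from $L_n\sm J_n$. Start with $J_0=\Fcal_0=\emptyset$.

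In $D-V(\Fcal_n)$, the set $L_n\sm(J_n\cup V(\Fcal_n))$ is linkable and its superset $L_{n+1}\sm(J_n\cup V(\Fcal_n))$ is almost linkable. By Lemma~\ref{lem:finite}(ii), some set $K$ between the two is linkable there and cofinite in the latter. Put $J_{n+1}=L_{n+1}\sm(K\cup\Ini(\Fcal_n))$. Take a linkage from $K$ in $D-V(\Fcal_n)$, and obtain $\Fcal_{n+1}$ by adding to $\Fcal_n$ the path from the first vertex of $K$, if there is one.

With $J=\bigcup_nJ_n$, the set $\bigcup_n\Fcal_n$ is a linkage from $L\sm J$.
\end{proof}

\begin{defi}
Let $a\in L\se X$, where $L$ is linkable. Then $L$ \emph{confines $a$ in $X$} if for every almost linkable $E$ with $L\se E\se X$ there is a path $P$ from $a$ to an exit such that every linkable $K$ with $L\se K\se E$ has a linkage containing $P$.
\end{defi}

The next lemma is the key step. It holds in every dimaze.

\begin{lem}\label{lem:confine}
If $a\in L\se X$ and $L$ is linkable, then some linkable $L'$ with $L\se L'\se X$ confines $a$ in $X$.
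\end{lem}
\begin{proof}
We use induction, for all dimazes at once, on the length of the path from $a$ in a linkage from $L$. If $a$ is an exit, take $L'=L$. Otherwise let $b$ be the second vertex of this path and let $D'=D-a$. In this proof spans are taken in $D'$. For $K\se V(D')$, observe that $K+a$ is linkable in $D$ if and only if $K+w$ is linkable in $D'$ for some out-neighbour $w\notin K$ of $a$.

Apply the induction hypothesis in $D'$ to $b\in L-a+b\se X-a+b$. It gives a set $K_1$ with $L-a\se K_1\se X-a$ and $b\notin K_1$ such that $K_1+b$ is linkable in $D'$ and confines $b$ in $X-a+b$. Call a set $K$ \emph{blocking} if $K_1\se K\se X-a$, and $K$ is linkable in $D'$ and spans all out-neighbours of $a$.

\medskip
\emph{Case 1: there is no blocking set.} Put $L'=K_1+a$, and let $E$ be almost linkable with $L'\se E\se X$. Then $E-a$ is almost linkable in $D'$. By Lemma~\ref{lem:finite}(ii), some $K$ with $K_1\se K\se E-a$ is linkable in $D'$ and spans $E-a$. As $K$ is not blocking, $a$ has an out-neighbour $w\notin\cl(K)$. Let $P'$ be the path from $w$ in a linkage from $K+w$ in $D'$.

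If $K'\se E-a$ and $K'+a$ is linkable in $D$, then $K'$ is linkable in $D'$ and lies in $\cl(K)$. By Lemma~\ref{lem:replace}(i), $K'+w$ has a linkage in $D'$ containing $P'$. So $P=aP'$ is as required.

\medskip
\emph{Case 2: there is a blocking set $K$.} There is $x\in K\sm K_1$ such that $K-x+b$ is linkable in $D'$. Indeed, take $x=b$ if $b\in K$, and otherwise apply Lemma~\ref{lem:exchange} to $K_1+b$ and $K$. Put $K_2=K-x$. Then $K_2+b$ spans $K$, and by transitivity it spans all out-neighbours of $a$. Put $L'=K_2+a$.

Suppose that $K_2\se K'\se V(D')$ and that $K'+a$ is linkable in $D$. We claim that $b\notin K'$ and that $K'+b$ is linkable in $D'$. Choose an out-neighbour $w\notin K'$ of $a$ with $K'+w$ linkable in $D'$. Since $K_2+b$ spans $w$, the linkable set $K_2+w$ spans $b$. The claim follows from Lemma~\ref{lem:replace}(i), applied to $K_2+w$ with $Y=K'\sm K_2$.

Now let $E$ be almost linkable with $L'\se E\se X$. By Lemma~\ref{lem:finite}(ii) and the claim, $E-a+b$ is almost linkable in $D'$. Let $P'$ be the path provided for this set by the fact that $K_1+b$ confines $b$. By the claim, $P=aP'$ is as required.
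\end{proof}

\subsection{Countable dimazes}

\begin{pro}\label{pro:countable}
Let $(D,B_0)$ be countable, and let $I\se X$ with $I$ linkable. If $I$ lies in no maximal linkable subset of $X$, then $(M/I)|(X\sm I)$ has a circuitless minor.
\end{pro}
\begin{proof}
We construct linkable sets $I=L_0\se L_1\se\cdots\se X$. Put $Z_n=\cl(L_n)$ and $S_n=\partial Z_n$, and let $D_n$ be the outer dimaze of $L_n$. For $K\supseteq L_n$ write $K^n=S_n\cup(K\sm Z_n)$. By Lemma~\ref{lem:replace}(iii), $K\mapsto K^n$ is a bijection from the linkable sets between $L_n$ and $X$ to the sets between $S_n$ and $X^n$ that are linkable in $D_n$.

There are countably many tasks of the following two kinds. We arrange that each is carried out at some step $m$, with $m\ge n$ in (B).
\begin{enumerate}
\item[(A)] For $v\in V(D)$: if some linkable set between $L_m$ and $X$ spans $v$, let $L_{m+1}$ be such a set. Otherwise let $L_{m+1}=L_m$.
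\item[(B)] For $n\in\Nbb$ and $s\in S_n$: using Lemma~\ref{lem:confine} in $D_n$, choose $L_{m+1}$ so that $L_{m+1}^n$ confines $s$ in $X^n$.
\end{enumerate}

Let $L=\bigcup_nL_n$, and note that $L\cap Z_n=L_n$. By (A), each $x\in X$ is spanned by some $L_n$. If $L$ were linkable, it would therefore be maximal in $X$. So $L$ is not linkable. Take $J$ from Lemma~\ref{lem:chain} and put $I^*=L\sm J\supseteq I$. Then $J$ is dependent in $(M/I^*)|J$. We show that this minor has no circuit.

Suppose that $C$ is a circuit, and pick $g\in C$. Put
\[E=I^*\cup C,\qquad Z=\cl(E-g),\qquad S=\partial Z.\]
Then $E\se Z$. We shall join $E$ to $S$ by disjoint paths. By Lemma~\ref{lem:replace}(i) this makes $E$ linkable, which is a contradiction.

For every $m$, the set $L_m\sm E\se L_m\cap J$ is finite, so $E\cup L_m$ is almost linkable. By Lemma~\ref{lem:finite}(ii), some linkable set between $L_m$ and $X$ spans $E$, and by transitivity it spans $Z$. Hence (A) gives
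\begin{equation}\label{eq:exhaust}
Z\se\bigcup_nZ_n.
\end{equation}

An \emph{$S$-path} is a path that starts in $Z$ and meets $S$ exactly in its last vertex; it lies in $Z$. Call a finite set $\Gcal$ of disjoint $S$-paths \emph{good} if, for all large $k$, it extends to a set of disjoint $S$-paths whose set of initial vertices is $E\cap L_k$. The empty set is good, as each $L_k$ is linkable. Since $E$ is countable, it suffices to prove the following.

\medskip
\textbf{Claim.} If $\Gcal$ is good and $a\in E\sm\Ini(\Gcal)$, then there is an $S$-path $P$ from $a$ such that $\Gcal+P$ is good.

\medskip
By \eqref{eq:exhaust}, we can choose $n$ so large that $a\in L_n$, that $V(\Gcal)\se Z_n$, and that $\Gcal$ extends to a set $\Pcal$ of disjoint $S$-paths from $E\cap L_n$. Obtain $\Pcal'$ from $\Pcal\sm\Gcal$ by stopping each path at its first vertex in $S_n$, if it has one. All paths in $\Gcal\cup\Pcal'$ lie in $Z_n$ and end in $S\cup S_n$.

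For $k\ge n$, let $\Rcal_k$ be a linkage in $D_n$ from $S_n\cup((E\cap L_k)\sm L_n)$. If the path of $\Pcal'$ from $a$ ends at some $s\in S_n$, then we can choose all $\Rcal_k$ to contain the same path from $s$. Indeed, let $m$ be the step at which (B) was carried out for $n$ and $s$. By Lemma~\ref{lem:finite}(ii), $E\cup L_{m+1}$ has a cofinite linkable subset containing $L_{m+1}$, so $(E\cup L_{m+1})^n$ is almost linkable in $D_n$. For each $k$, its subset $((E\cap L_k)\cup L_{m+1})^n$ is linkable in $D_n$ and contains $L_{m+1}^n$. As $L_{m+1}^n$ confines $s$, all these subsets have linkages with a common path from $s$.

The paths of $\Rcal_k$ meet $Z_n$ only in their initial vertices in $S_n$. Continue each path of $\Pcal'$ that ends in $S_n$ along $\Rcal_k$. Together with the other paths of $\Pcal'$, with $\Gcal$, and with the paths of $\Rcal_k$ that start outside $S_n$, this gives disjoint paths from $E\cap L_k$ to $S\cup B_0$. Stop them at their first vertices in $S$. This does not change $\Gcal$, and the resulting path from $a$ does not depend on $k$. The claim follows.
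\end{proof}

\subsection{Countable out-degrees}
In this subsection every vertex of $D$ has countable out-degree. Given a linkage $\Pcal$ from $L$, call a vertex set $U$ \emph{$\Pcal$-closed} if it contains all out-neighbours of its vertices and all paths of $\Pcal$ that it meets. Every countable set lies in a countable $\Pcal$-closed set. If $U$ is $\Pcal$-closed and $Y\se U$, then
\begin{equation}\label{eq:local}
L\cup Y\text{ is linkable}\iff(L\cap U)\cup Y\text{ is linkable in }D[U].
\end{equation}
This has two consequences. First, every countable minor of $M$ is a minor of the linkability system of a countable dimaze $D[U]$. Second, if $L$ spans a vertex then so does a countable subset of $L$. In particular, all circuits of minors of $M$ are countable.

\begin{pro}\label{pro:transfinite}
Let $M'$ be a minor of $M$. Suppose that every countable minor of $M'$ satisfies (IM), and that every dependent set of $M'$ has a countable dependent subset. Then $M'$ satisfies (IM).
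\end{pro}
\begin{proof}
Write $M'=(M/I_0)|X_0$ and let $I_0\se I\se X\se I_0\cup X_0$, where $I$ has a linkage $\Pcal$. We must find a linkable set between $I$ and $X$ that spans $X$.

Let $Z^*\supseteq X$ be the set of vertices spanned by some linkable subset of $X$. For each $v\in Z^*$ fix a countable linkable $X_v\se X$ spanning $v$. Choose a continuous increasing chain $(U_\alpha)_{\alpha\le\kappa}$ of $\Pcal$-closed sets from $\emptyset$ to $V(D)$, such that each $U_{\alpha+1}\sm U_\alpha$ is countable and $X_v\se U_\alpha$ whenever $v\in Z^*\cap U_\alpha$. By \eqref{eq:local}, a set $K$ with $I\cap U_\alpha\se K\se U_\alpha$ is linkable if and only if $I\cup K$ is.

We construct an increasing chain of linkable sets $K_\alpha$ such that
\[I\cap U_\alpha\se K_\alpha\se X\cap U_\alpha\quad\text{and}\quad Z^*\cap U_\alpha\se\cl(K_\alpha).\]
Then $K_\kappa$ is as required. Let $K_0=\emptyset$. Given $K_\alpha$, use the first hypothesis to add to $I\cup K_\alpha$ a maximal set of vertices from $X\cap(U_{\alpha+1}\sm U_\alpha)$ that keeps it linkable. Let $K_{\alpha+1}$ be the intersection of the result with $U_{\alpha+1}$. It spans $X\cap U_{\alpha+1}$, and so by transitivity it spans $Z^*\cap U_{\alpha+1}$.

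For a limit $\lambda$, let $K_\lambda=\bigcup_{\alpha<\lambda}K_\alpha$; we must show that this set is linkable. For each $\alpha<\lambda$ take a linkage from $K_{\alpha+1}$, and stop its paths from $K_{\alpha+1}\sm K_\alpha$ at their first vertices in $\partial Z^*$. These paths lie in $Z^*\cap U_{\alpha+1}$, and by Lemma~\ref{lem:replace}(i) they avoid $Z^*\cap U_\alpha$. So together they join $K_\lambda$ to $\partial Z^*$ disjointly.

Suppose that $K_\lambda$ is not linkable. By the second hypothesis, $I\cup Y$ is not linkable for some countable $Y\se K_\lambda\sm I$. By the first, $I$ extends to a maximal linkable subset $K'$ of $I\cup Y$. Pick $g\in Y\sm K'$. Then $K=K'\cap U_\lambda$ spans $g$. Since $\cl(K)\se Z^*$, each of our disjoint paths from $K+g$ to $\partial Z^*$ meets $\partial\cl(K)$. So $K+g$ is linkable by Lemma~\ref{lem:replace}(i), a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
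Let $(D,B_0)$ be a dimaze with countable out-degrees. A minor $M'$ of $M_L(D,B_0)$ is a matroid if and only if it has no circuitless minor.
\end{thm}
\begin{proof}
The condition is necessary. If it holds, then every countable minor of $M'$ satisfies (IM), by \eqref{eq:local} and Proposition~\ref{pro:countable}. Moreover, every dependent set contains a circuit, and this circuit is countable. So $M'$ satisfies (IM) by Proposition~\ref{pro:transfinite}, and (I3) by Proposition~\ref{pro:I3}.
\end{proof}

\subsection{Path-transversal systems}
Let $G=(V,W)$ be a bipartite graph of any cardinality, and let $m_0$ be a matching that covers $W$. In the \emph{path-transversal system} $M_{PT}(G,m_0)$ of \cite{ALM2}, a set $I\se V$ is independent if it has a matching $m$ such that every component of $m\cup m_0$ is finite.

\begin{cor}\label{cor:PT}
Every path-transversal system satisfies (I3). If $G$ is countable, then $M_{PT}(G,m_0)$ is a matroid if and only if it has no circuitless minor.
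\end{cor}
\begin{proof}
It is shown in \cite{ALM2} that there is a dimaze $(D,B_0)$ on $V$, the converted dimaze of $(G,m_0)$, such that $I$ is independent precisely if some subset of $V\sm I$ has a linkage covering $B_0$. Reverse all edges of $D$. For each $v\in V$ add a vertex $v'$ and the edge $(v,v')$, and let the new vertices be the exits. Now $I$ is independent precisely if $B_0\cup\{v':v\in I\}$ is linkable. So $M_{PT}(G,m_0)$ is isomorphic to a minor of a linkability system, and Proposition~\ref{pro:I3} and Theorem~\ref{thm:main} apply.
\end{proof}

\section{The excluded minor}\label{sec:trans}
Our aim is to find $M_\infty$ in any countable transversal system that has a circuitless minor. We then show that this cannot be done for dimazes.

\subsection{Maximal matchable extensions}
We need a relative form of the theorem of Podewski and Steffens \cite{PS2}, which is the case $L=\emptyset$ below. The proof follows their method of critical sets \cite{PS1}.

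\begin{lem}\label{lem:PS}
Let $G=(V,W)$ be countable, let $L$ be a linkable set such that $(M/L)|(W\sm L)$ is finitary, and let $H\se V\sm L$. Then there is a maximal $H'\se H$ with $L\cup H'$ linkable.
\end{lem}
\begin{proof}
Let $L'$ be a linkable set with $L\se L'\se L\cup W$. Call $K\se H$ \emph{critical over} $L'$ if $L'\cup K$ is linkable and spans $N(K)$. Let $f$ be the matching of such a set $K$ in a linkage from $L'\cup K$. Then $L'\cup f(K)$ is linkable and spans $N(K)$. By (T1) and transitivity, it spans the same vertices as $L'\cup K$.

By the finitarity assumption, Zorn's lemma applies to the pairs $(K,f)$ with $K$ inside a given set $H^*\se H$, ordered by extension. If $(K,f)$ is maximal, then no non-empty subset of $H^*\sm K$ is critical over $L'\cup f(K)$.

Call a pair $(L',H^*)$ \emph{loose} if $L'$ spans no vertex of $H^*$ and no non-empty subset of $H^*$ is critical over $L'$. In that case $(M/L')|H^*$ has no circuit. For if $C$ is a circuit and $z\in C$, then $C-z$ is non-empty, and it is critical by (T1) and transitivity.

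Choose a maximal pair $(K_0,f_0)$ in $H$ over $L$, and put $L_0=L\cup f_0(K_0)$ and $H_0=H\sm\cl(L_0)$. Then $(L_0,H_0)$ is loose. It suffices to show that $L_0\cup H_0$ is linkable, since then $K_0\cup H_0$ is the desired maximal set.

Enumerate $H_0$. Given a loose pair $(L_n,H_n)$ with $H_n\neq\emptyset$, let $z$ be the first vertex of $H_n$, and choose $w\in N(z)\sm\cl(L_n)$. Take a maximal pair $(K,f)$ in $H_n-z$ over $L_n+w$, and put
\[L_{n+1}=(L_n+w)\cup f(K),\qquad H_{n+1}=H_n\sm(K+z).\]
This pair is loose. For suppose that $L_{n+1}$ spans some $z'\in H_{n+1}$. Then $(L_n+w)\cup K$ spans $z'$ and $N(K+z')$. As $(M/L_n)|H_n$ has no circuit, $L_n\cup K+z'$ is linkable. It spans $w$, and hence $N(K+z')$ by transitivity. So $K+z'$ is critical over $L_n$, a contradiction.

In this way the vertices of $H_0$ are matched to distinct vertices of $\bigcup_nL_n\sm L_0$. Since $\bigcup_nL_n$ is linkable by finitarity, so is $L_0\cup H_0$.
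\end{proof}

\subsection{Transversal systems}
It is convenient to treat first a circuitless minor whose elements are exits.

\begin{lem}\label{lem:coinf}
Let $G=(A,W)$ be countable, with $A$ matchable, and let $J\se W$ be such that $(M/A)|J$ is circuitless. Then there are $A'\se A$ and an infinite $J_\infty\se J$ such that, for $Y\se J_\infty$, the set $A'\cup(J\sm Y)$ is linkable if and only if $Y$ is infinite. Moreover, $G$ contains a subdivision of $K_{\aleph_0}$ with all branch vertices in $A$.
\end{lem}
\begin{proof}
\emph{Step 1: making neighbourhoods small.} Choose linkable sets $A=L_0\se L_1\se\cdots$ with union $A\cup J$; this is possible since vertices of $J$ can be added one at a time. For each $v\in A$, use one step $n$ to make $N(v)$ have finite rank over $L_{n+1}$, if this can be done within $A\cup J$. Let $J^*\se J$ be given by Lemma~\ref{lem:chain}, and put $I^*=A\cup(J\sm J^*)$.

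Suppose that $R\se J^*$, that $I^*\cup R$ is linkable, and that $N(v)$ has finite rank over $I^*\cup R$. Each $L_n\sm I^*$ is finite, so $I^*\cup R\cup L_n$ is linkable. By (T3), the step for $v$ succeeded, and so $N(v)$ has finite rank over $I^*$.

Delete $J\sm J^*$ from $G$ and rename $J^*$ as $J$. It suffices to prove the lemma in this new setting, where $(M/A)|J$ is still circuitless. Let $T$ be the set of $v\in A$ for which $N(v)$ has finite rank over $A$, and let $H=A\sm T$. We have shown:
\begin{equation}\label{eq:generic}
\begin{gathered}
\text{if $z\in H$, $R\se J$ and $N(z)$ has finite rank over $T\cup R$,}\\
\text{then $A\cup R$ is not linkable.}
\end{gathered}
\end{equation}
Here $T\cup R$ is linkable by the next step, which does not use \eqref{eq:generic}.

\medskip
\emph{Step 2: $M_1:=(M/T)|W$ is a finitary matroid.} First, for $v\in T$ the set $N(v)$ has finite rank over $T$. Indeed, let $N(v)\se U=\cl(A\cup F)$ with $F$ finite, and let $K$ consist of the $x\in A$ with $N(x)\se U$. Then $K\se T$. By (T2), a linkage from $A\cup F$ matches $A\sm K$ outside $U$. So every matching of $K$ that avoids $F$ extends to such a matching of $A$ without using further vertices of $U$. Hence $K\cup F$ spans $U\cap W$.

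Now let $Y\se W$ be a maximal set all of whose finite subsets are independent in $M_1$. By Zorn's lemma, it suffices to show that $T\cup Y$ is linkable. Let $F_1\se F_2\se\cdots$ be finite sets with union $Y$. Put $U_0=\emptyset$ and $U_n=\cl(T\cup F_n)$ for $n\geq1$, and let $K_n=\{v\in T:N(v)\se U_n\}$. By the maximality of $Y$, each vertex of $W$ lies in some $U_n$. So the previous paragraph and transitivity give $T=\bigcup_nK_n$.

Match $K_n\sm K_{n-1}$ as in a linkage from $T\cup F_n$. By (T2) the partners lie in $U_n\sm U_{n-1}$, and they avoid $Y$ because $Y\cap U_n=F_n$. Thus $T\cup Y$ is linkable. So $M_1$ is finitary, and it is a matroid by Proposition~\ref{pro:I3}. In particular, $J$ is independent in $M_1$.

We shall use that neighbourhoods of infinite rank can be represented greedily. That is, if $R$ is independent in $M_1$ and $N(z)$ has infinite rank in $M_1/R$ for all $z\in H'\se H$, then $T\cup R\cup H'$ is linkable. If $B$ is independent in $M_1$ and spans $w$, the \emph{$B$-support} of $w$ is the least subset of $B$ spanning $w$ in $M_1$. It is finite.

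\medskip
\emph{Step 3: a nested sequence.} We construct distinct $z_1,z_2,\ldots\in H$ and sets $J=R_0\supseteq R_1\supseteq\cdots$ such that, for $n\ge1$,
\begin{enumerate}
\item[(a)] $A\cup R_n$ is not linkable;
\item[(b)] $z_n$ is spanned by a linkable subset of $(A\cup J)\sm\{z_1,\ldots,z_n\}$;
\item[(c)] for each base $B\supseteq J$ of $M_1$, almost every element of $R_n$ lies in the $B$-support of some vertex of $N(z_n)$.
\end{enumerate}
Note that $R_0$ satisfies (a). Let $R=R_{n-1}$. As $(M/A)|J$ has no circuit, (a) and Lemma~\ref{lem:finite}(ii) show that $A\cup R$ is not even almost linkable. So $H\sm\{z_1,\ldots,z_{n-1}\}$ is dependent in $M/(T\cup R)$. By Lemmas~\ref{lem:PS} and \ref{lem:finite}(iii), it contains a circuit $C$ of this minor. Since $C$ cannot be represented greedily, some $z_n\in C$ has a neighbourhood of finite rank in $M_1/R$. The set $T\cup R\cup(C-z_n)$ witnesses (b).

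Choose a finite $F\se W\sm R$ such that $R\cup F$ is independent in $M_1$ and spans $N(z_n)$. Let $R_n$ consist of the elements of $R$ that lie in the $(R\cup F)$-support of some vertex of $N(z_n)$. Then $N(z_n)$ has finite rank over $T\cup R_n$, so (a) follows from \eqref{eq:generic}.

For (c), let $j\in R_n$ lie outside the $B$-supports of the vertices of $F$. Choose $w\in N(z_n)$ whose $(R\cup F)$-support contains $j$. Then $(R-j)\cup F+w$ spans $j$ in $M_1$, whereas $B-j$ spans $(R-j)\cup F$ but not $j$. So $B-j$ does not span $w$, and $j$ lies in the $B$-support of $w$.

\medskip
\emph{Step 4: the minor.} By (a), each $R_n$ is infinite. Choose distinct $j_n\in R_n$ and let $J_\infty=\{j_1,j_2,\ldots\}$. Let $H_2=\{z_1,z_2,\ldots\}$. By Lemma~\ref{lem:PS} there is a maximal $H_1\se H\sm H_2$ with $T\cup J\cup H_1$ linkable. Put $A'=T\cup H_1\cup H_2$.

Let $Y\se J_\infty$ be infinite. Take a linkage from $T\cup J\cup H_1$, and extend $J$ together with the partners of $H_1$ to a base $B$ of $M_1$. By (c), the $B$-supports of the vertices of $N(z_n)$ cover almost all of $Y$. So each $N(z_n)$ has infinite rank in $M_1/(B\sm Y)$. Hence $T\cup(B\sm Y)\cup H_2$ is linkable, and therefore so is $A'\cup(J\sm Y)$.

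Now suppose that $A'\cup(J\sm Y)$ is linkable for a finite $Y$. By Lemma~\ref{lem:finite}(i), there is $n$ such that $K+z_n$ is linkable, where
\[K=T\cup J\cup H_1\cup\{z_k:k>n\}.\]
By the choice of $H_1$, the set $K$ spans $(A\cup J)\sm\{z_1,\ldots,z_n\}$. By (b) and transitivity it spans $z_n$, a contradiction.

\medskip
\emph{Step 5: the clique.} Fix a base $B\supseteq J$ of $M_1$ and a matching $m$ of $T$ that avoids $B$. Consider the $m$-alternating paths in $G[T\cup W]$ that start in $W$ and are trivial or begin with an edge of $m$. Such a path leads from $w$ to $j\in B$ if and only if $j$ is in the $B$-support of $w$. Indeed, switching $m$ along the path shows that $B-j+w$ is independent. Conversely, if $w\notin B$ and $m'$ matches $T$ avoiding $B-j+w$, then the $m$-$m'$-alternating path from $w$ must end at $j$, since otherwise switching along it would make $B+w$ independent.

As supports are finite, each vertex lies on such paths to only finitely many $j\in B$. For $k<n$, by (c), infinitely many $j$ are reached by such paths from both $N(z_k)$ and $N(z_n)$. So $z_k$ and $z_n$ are joined by a path whose interior lies in $T\cup W$ and avoids any prescribed finite set. Choosing these paths one after another gives a subdivision of $K_{\aleph_0}$ with branch vertices $z_1,z_2,\ldots$.
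\end{proof}

\begin{thm}\label{thm:transversal}
Let $G=(V,W)$ be a bipartite graph in which every vertex of $V$ has countable degree. Then $M_T(G)$ is a matroid if and only if
\begin{enumerate}
\item[(i)] it has no minor isomorphic to $M_\infty$, and
\item[(ii)] a subset of $V$ is matchable whenever all its countable subsets are.
\end{enumerate}
\end{thm}
\begin{proof}
Both conditions are necessary, since $M_\infty$ is circuitless and all circuits are countable. For sufficiency, Propositions~\ref{pro:I3} and \ref{pro:transfinite} and \eqref{eq:local} allow us to assume that $G$ is countable.

Suppose that $M_T(G)$ is not a matroid. By Theorem~\ref{thm:main} it has a circuitless minor $(M/I)|J$. Let $A=I\cup J$. Obtain $G'$ from $G[A\cup W]$ by giving each $j\in J$ a new neighbour $j'$ of degree one. For $Y\se J$ write $Y'=\{j':j\in Y\}$. For all $A'\se A$,
\[A'\cup(J'\sm Y')\text{ is linkable in }G'\iff A'\sm Y\text{ is matchable in }G.\]
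So Lemma~\ref{lem:coinf} applies to $G'$ and $J'$. It yields $A'\se A$ and an infinite $J_\infty\se J$ such that, for $Y\se J_\infty$, the set $A'\sm Y$ is matchable in $G$ if and only if $Y$ is infinite. As $A'$ is not matchable, $J_\infty\sm A'$ is finite. Hence $(M/(A'\sm J_\infty))|(A'\cap J_\infty)$ is isomorphic to $M_\infty$.
\end{proof}

Condition (ii) is void for countable graphs, but it cannot be dropped in general. If $G$ is complete bipartite with $V$ uncountable and $W$ countably infinite, as in \cite{ALM1}, then (i) holds and (ii) fails.

\begin{cor}\label{cor:clique}
If a countable bipartite graph $G=(V,W)$ contains no subdivision of $K_{\aleph_0}$ with all branch vertices in $V$, then $M_T(G)$ is a matroid.
\end{cor}
\begin{proof}
Otherwise Lemma~\ref{lem:coinf} gives such a subdivision in the graph $G'$ above. It uses no vertex of degree one, so it lies in $G$.
\end{proof}

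\subsection{A different obstruction in dimazes}
The half-grid of \cite{ALM1} fails to define a matroid because it has $M_\infty$ as a minor. The following dimaze fails for another reason.

\begin{exm}\label{exm:cactus}
For each finite binary string $\sigma$ take vertices $x_\sigma$, $y_\sigma$ and $d_\sigma$, the edge $(x_\sigma,y_\sigma)$, and the edges $(x_\sigma,x_{\sigma i})$ and $(d_\sigma,x_{\sigma i})$ for $i=0,1$. Let the vertices $y_\sigma$ be the exits. Every block of the underlying graph is an edge or a $4$-cycle. This dimaze does not define a matroid, and its linkability system has no minor isomorphic to $M_\infty$.
\end{exm}
\begin{proof}
Call a set $\Sigma$ of strings \emph{dense} if every string has an extension in $\Sigma$. The set of all $d_\sigma$ can be linked into $\{y_\sigma:\sigma\in\Sigma\}$ if and only if $\Sigma$ is dense. Necessity is clear. For sufficiency, treat the strings in order of length. When $\sigma$ is reached, the earlier paths use at most one of $x_{\sigma0}$ and $x_{\sigma1}$, and they use nothing beyond the other. So $d_\sigma$ can be linked through that vertex. A dense set stays dense when one string is removed. Hence contracting all $d_\sigma$ and restricting to the exits gives a circuitless minor.

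Suppose that $(M/I)|J$ is isomorphic to $M_\infty$. This remains true if we contract all of $J$ outside some infinite subset. So we may assume that there is an infinite binary sequence, with initial segments $\sigma_0,\sigma_1,\ldots$, such that for each $n$ almost all vertices of $J$ have an index extending $\sigma_n$. The vertices $c_n=x_{\sigma_n}$ cut the dimaze into pieces $D_n$, where $D_n$ lies between $c_n$ and $c_{n+1}$. Each piece contains only finitely many vertices of $J$.

Let $\Pcal_k$ be a linkage from $I$ together with the first $k$ vertices of $J$. After passing to a subsequence, each $c_n$ lies either on almost all $\Pcal_k$ or on only finitely many. In each $D_n$ take the part of $\Pcal_k$ for one sufficiently large $k$. These parts fit together to form disjoint paths and rays starting from all vertices of $I\cup J$, with the paths ending in exits. Each ray contains almost all $c_n$, so there is at most one ray. Thus $I\cup J$ is almost linkable. By Lemma~\ref{lem:finite}(ii), a cofinite subset of $J$ is independent in $M/I$, a contradiction.
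\end{proof}

\section{Open problems}\label{sec:problems}
Our proof of Theorem~\ref{thm:main} needs the countability of the out-degrees, both for Lemma~\ref{lem:chain} and for \eqref{eq:local}. We do not know whether the theorem does, even for transversal systems.

\begin{que}
Is every linkability system without a circuitless minor a matroid?
\end{que}

Example~\ref{exm:cactus} shows that countable dimazes have at least two different obstructions. It contains outgoing combs in the sense of \cite{ALM2}, while bipartite graphs directed towards their exits contain none.

\begin{que}
Is there a finite list of circuitless systems such that a countable dimaze defines a matroid if and only if none of them is a minor of its linkability system? Does $M_\infty$ alone suffice for dimazes without outgoing combs?
\end{que}

\end{document}
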